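\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title[Curvature growth and ergodicity]{The Curvature Growth Threshold for Ergodicity of Geodesic Flows on Surfaces of Finite Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the curvature may grow in Hopf's ergodicity theorem. On a complete surface of finite area and nonpositive curvature, we prove that the geodesic flow is ergodic on the regular set whenever $|K|\le Ce^{Cr}$, where $r$ is the distance from a base point. No bound on the derivatives or on the modulus of continuity of $K$ is assumed. The exponential rate is essentially optimal: the conclusion fails on a smooth surface with $|K|\le\exp(r\log\cdots\log r)$ near infinity, for any number of logarithms. We also construct a surface of polynomial curvature growth whose flat geodesics have positive Liouville measure.

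The proof of ergodicity replaces the usual distortion estimate by an averaging estimate for wavefronts. The examples are obtained by cutting and stacking families of geodesics on slit flat tori.
\end{abstract}
\maketitle

\section{Introduction}
Hopf proved that the geodesic flow of a complete surface of finite area is ergodic for the Liouville measure if the curvature is pinched between negative constants and has bounded gradient \cite{Hopf}. Anosov treated closed negatively curved manifolds of every dimension \cite{Anosov}. In both proofs, regularity of the curvature controls distortion along asymptotic geodesics, and hence gives absolute continuity of the horospherical foliations. For general hyperbolic systems some such control is necessary. A $C^1$ Anosov diffeomorphism may have singular holonomies \cite{RY}, and a $C^1$ expanding map that preserves Lebesgue measure need not be ergodic \cite{Quas}.

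In nonpositive curvature, the unit tangent bundle splits into a regular and a singular set. For closed rank one manifolds, ergodicity on the regular set is due to Pesin, Ballmann and Brin, and Burns \cite{Pesin,BB,Burns}. Rodriguez Hertz, Rodriguez Hertz, and Wu recently proved that the singular set of a closed surface of negative Euler characteristic has measure zero \cite{RHW}. Unbounded curvature has been treated near the singularities of incomplete metrics, under quantitative bounds on its derivatives, by Pollicott and Weiss and by Burns, Masur, and Wilkinson \cite{PW,BMW}.

Burns and Katok recorded the question of whether the geodesic flow of a rank one manifold of finite volume is ergodic, first with a lower curvature bound and then without one \cite[Problem~2.2]{BK}. The closest result to ours is that of He, Wang, and Yang \cite[Theorem~1.1]{HWY}. They prove ergodicity for surfaces of finite area on which $\log(1+|K|)$ is uniformly H\"older at unit scale and the singular set has measure zero. Their first hypothesis combines two restrictions: it limits the curvature to exponential growth, and it prescribes a modulus of continuity.

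This paper separates the two restrictions. The modulus of continuity can be removed entirely, while the growth rate can hardly be relaxed. Moreover, polynomial growth does not force the singular set to have measure zero.

Without a modulus of continuity, exponentially close geodesics may see unrelated curvatures. What remains is that $K$ is a function on the base, so that its oscillations cancel along geodesics in most directions. This is the principle of velocity averaging of Golse, Lions, Perthame, and Sentis \cite{GLPS}. We use it to show that, near a typical geodesic, \emph{every} wavefront has almost constant curvature in the $L^1$ sense. The resulting absolute continuity holds for every horocycle, which is what the Hopf argument needs. As in \cite{HWY} and \cite[Section~4.1]{LL}, hyperbolicity is collected during returns to a fixed compact window.

Let $M$ be a connected complete surface without boundary, with Gaussian curvature $K\le0$. Fix $o\in M$ and put $r=d(o,\cdot)$. Let $\Reg\subset T^1M$ be the open set of vectors whose geodesic meets $\{K<0\}$, and let $\Sing$ be its complement. All ergodic statements refer to the Liouville measure $m$.

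\begin{theorem}\label{thm:main}
Suppose that the metric of $M$ is $C^2$, that $M$ has finite area, and that $K\not\equiv0$. If $|K|\le Ce^{Cr}$ for some constant $C$, then the geodesic flow restricted to $\Reg$ is ergodic.
\end{theorem}

Write $\log_k$ for the $k$-fold iterate of the logarithm.

\begin{theorem}\label{thm:sharp}
There is a smooth, complete, oriented surface of finite area with $K\le0$ whose geodesic flow restricted to $\Reg$ is not ergodic, and such that, for every $k\ge1$,
\[
 |K|\le\exp(r\log_kr)\quad\text{outside a compact set.}
\]
\end{theorem}

\begin{theorem}\label{thm:flat}
There is a smooth, complete, oriented surface of finite area with $K\le0$, $K\not\equiv0$, and $|K|\le C(1+r)^C$, for which $m(\Sing)>0$.
\end{theorem}

Either example gives a negative answer to the second form of the Burns--Katok question. Theorem~\ref{thm:flat} also shows that the restriction to $\Reg$ in Theorem~\ref{thm:main} is necessary. The following consequence of Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{HWY}.

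\begin{corollary}
The geodesic flow of a complete $C^2$ surface of finite area with $-Ce^{Cr}\le K\le0$ and $m(\Sing)=0$ is ergodic. In particular, it is ergodic if $-Ce^{Cr}\le K<0$.
\end{corollary}

Our results concern surfaces only, and the examples have infinite genus and contain flat regions. We do not address the size of $\Sing$ when the curvature is bounded.

Section~\ref{sec:prelim} collects the facts on wavefronts and recurrence. Section~\ref{sec:averaging} proves the averaging estimate, and Section~\ref{sec:ergodicity} derives absolute continuity and Theorem~\ref{thm:main}. The two examples are constructed together in Section~\ref{sec:examples}.

\section{Setting and preliminaries}\label{sec:prelim}
In Sections~\ref{sec:prelim}--\ref{sec:ergodicity}, the surface $M$ satisfies the hypotheses of Theorem~\ref{thm:main}. Let $X$ be its universal cover and $\partial X$ the ideal boundary. We use the same notation for objects on $M$ and their lifts. The geodesic flow is $\phi^t$, the footpoint projection is $\pi$, the geodesic of $v$ is $c_v$, and its endpoints are $v^\pm$. We use the convexity of distance, angle comparison, and the $C^2$ regularity of Busemann functions; see \cite{Ballmann}, and \cite[Section~2]{HWY} for $C^2$ metrics.

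\subsection{Sources and wavefronts}
A \emph{source} is a point $p\in X\cup\partial X$. Let $b_p$ be the distance from $p$ if $p\in X$, and a Busemann function decreasing toward $p$ otherwise. It is convex, and it is $C^2$ away from $p$. Its level curves are the \emph{wavefronts} of $p$. The integral curves of $V_p=\nabla b_p$ are geodesics, called the \emph{rays} of $p$. Put $u_p=\operatorname{div}V_p\ge0$.

For an arc $\sigma$ of a wavefront and $w\in\sigma$, let $\gamma_w$ be the ray with $\gamma_w(0)=w$, and let $\dd w$ denote length on $\sigma$. The map $(w,s)\mapsto\gamma_w(s)$ is injective, with area element $j_w(s)\dd w\dd s$. Along each ray,
\begin{equation}\label{eq:jacobi}
 j'=u_pj,\qquad j''=-Kj,\qquad u_p'=-u_p^2-K.
\end{equation}
Suppose that the ray through $y$ extends backward for time one. Riccati comparison gives
\begin{equation}\label{eq:upper}
 u_p(y)\le2L\quad\text{if $L\ge1$ and $|K|\le L^2$ on $B(y,1)$.}
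\end{equation}
Likewise $u_p(y)\ge\kappa\tanh(\kappa\rho)$ if $K\le-\kappa^2$ on $B(y,\rho)$ and $\rho\le1$.

Let $e_p(y)\in\partial X$ be the forward endpoint of the ray of $p$ through $y$. A Borel set $N\subset\partial X$ is \emph{$p$-null} if $e_p^{-1}(N)$ has zero area. In that case $e_p^{-1}(N)$ meets every $C^1$ arc transverse to $V_p$ in a set of zero length. For $p\in X$, the $p$-null sets are the null sets of the visual measure at $p$.

\subsection{Recurrence}
The next lemma is a variant of \cite[Lemmas~3.2 and~3.3]{HWY}.

\begin{lemma}\label{lem:recurrence}
For almost every $v\in\Reg$ there are rational numbers $\lambda,\rho\in(0,1)$ such that, with
\[
 \beta=\lambda/8,\qquad L_N=e^{\beta N/1000},
\]
the following hold.
\begin{enumerate}
\item[(a)] For all large integers $N$, $|K|\le L_N^2$ within distance $4$ of $c_v([0,N])$.
\item[(b)] For all large $t$, every source $p$, and every curve $\gamma:[t/2,t]\to X$ that stays at distance at least one from $p$ and satisfies $d(\gamma(s),c_v(s))\le\rho$,
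\[
 \int_{t/2}^tu_p(\gamma(s))\dd s\ge2\lambda t.
\]
\item[(c)] If $w^+=v^+$, there is $t_*$ with $f(\phi^tv)-f(\phi^{t+t_*}w)\to0$ as $t\to\infty$, for every $f\in C_c(T^1M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $r\circ\pi\circ\phi^1-r\circ\pi$ is bounded, so $r(c_v(t))/t$ converges almost everywhere by Birkhoff's theorem. Recurrence forces the limit to be zero. The growth hypothesis then gives (a) for every $\lambda>0$.

Cover $\{K<0\}$ by countably many discs $D$, each with constants $\rho,\kappa>0$ such that $K\le-\kappa^2$ within distance $2\rho$ of $D$. Almost every regular geodesic visits one of these discs with positive limiting frequency. At each such time $s$ we have $u_p(\gamma(s))\ge\kappa\tanh(\kappa\rho)$, which gives (b).

If $w^+=v^+$, the distance from $c_v(t)$ to $c_w(\R)$ is nonincreasing. Suppose that its limit is positive. Then the region between the two forward rays contains infinitely many disjoint half-discs of a fixed radius on which $K\le-\kappa^2$. This contradicts the Gauss--Bonnet formula for geodesic quadrilaterals. Hence $d(c_v(t),c_w(t+t_*))\to0$ for some $t_*$. Over a compact subset of $M$, the tangent vectors also approach each other, and (c) follows.
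\end{proof}

\section{Averaging of the curvature along wavefronts}\label{sec:averaging}
We first prove a Euclidean estimate. We then transfer it to short geodesic segments and sum it along a typical geodesic.

\subsection{A Euclidean estimate}
The frequency decomposition below is that of \cite{GLPS}. The point is that one majorant serves all curves of approximately the same direction.

\begin{lemma}\label{lem:euclid}
Let $k:\R^2\to[-1,1]$ be continuous and supported in $B(0,100)$, and let $0<h<2^{-16}$. There is a Borel function $G:S^1\times\R^2\to[0,\infty)$ with $\iint G^2\le Ch^{1/8}$ and the following property. If $\theta\in S^1$, the $C^1$ curves $\alpha_1,\alpha_2:[0,1]\to\R^2$ satisfy $|\alpha_i'-\theta|\le h$ and $|\alpha_1(0)-\alpha_2(0)|\le h$, and $\varphi$ satisfies $|\varphi|,|\varphi'|\le1$, then
\[
 \Big|\int_0^1\varphi\,(k\circ\alpha_1-k\circ\alpha_2)\dd s\Big|
 \le Ch^{1/8}+\sum_{i=1}^2\int_0^1G(\theta,\alpha_i(s))\dd s.
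\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $k$ is smooth. Let $k_0$ be a mollification of $k$ at scale $h^{1/2}$. Its Lipschitz constant is $O(h^{-1/2})$ and $|\alpha_1-\alpha_2|\le3h$, so it contributes $O(h^{1/2})$. The remainder $k_1=k-k_0$ satisfies
\[
 |k_1|\le2,\qquad |\widehat k_1(\xi)|\le C\min\{1,h^{1/2}|\xi|\}\,|\widehat k(\xi)|.
\]
Put $a=h^{1/8}$ and write $k_1=g_\theta+\theta\cdot\nabla\psi_\theta$, where $\widehat g_\theta$ is the restriction of $\widehat k_1$ to the cone $|\xi\cdot\theta|\le a|\xi|$ and $\widehat\psi_\theta$ vanishes on that cone. Both functions are smooth, and Plancherel's theorem gives
\[
 \int_{S^1}\|g_\theta\|_2^2\dd\theta\le Ca,\qquad
 \|\psi_\theta\|_2\le Ch^{1/2}/a,\qquad\|\nabla\psi_\theta\|_2\le C/a.
\]
Choose $\chi:[0,1]\to[0,1]$ vanishing at the endpoints, equal to one on $[a,1-a]$, and with $|\chi'|\le2/a$. Replacing $\varphi$ by $\varphi\chi$ costs $O(a)$. For $\alpha=\alpha_i$, integration by parts gives
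\[
 \int\varphi\chi\,k_1(\alpha)=\int\varphi\chi\,g_\theta(\alpha)
 +\int\varphi\chi\,(\theta-\alpha')\cdot\nabla\psi_\theta(\alpha)-\int(\varphi\chi)'\psi_\theta(\alpha).
\]
Thus $G(\theta,\cdot)=|g_\theta|+h|\nabla\psi_\theta|+3|\psi_\theta|/a$ has the required properties.
\end{proof}

\subsection{Short geodesic segments}
For $L\ge1$ and small $h>0$, put $\tau=h/L$ and $\delta=h\tau$. Suppose that $|K|\le L^2$ on $\overline B(\pi v,3)$. Define $\Omega_{L,h}(v)$ as the supremum of
\[
 \frac1{L^2\tau\delta^2}\iint_{\sigma\times\sigma}\sup_\varphi
 \Big|\int_0^\tau\varphi(s)\big(K(\gamma_w(s))-K(\gamma_{w'}(s))\big)\dd s\Big|\dd w\dd w'.
\]
Here $|\varphi|\le1$ and $|\varphi'|\le1/\tau$. The arc $\sigma$ ranges over all compact wavefront arcs, of all sources, that have length at most $\delta$ and satisfy $d(\gamma_w(s),c_v(s))<\delta$ for $w\in\sigma$ and $0\le s\le\tau$. For the remaining $v$, put $\Omega_{L,h}(v)=0$. This function descends to $T^1M$. It is Borel, being lower semicontinuous on the closed set where the curvature bound holds.

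\begin{lemma}\label{lem:short}
For $h$ below an absolute constant, $\int_{T^1M}\Omega_{L,h}\dd m\le Ch^{1/16}\operatorname{area}(M)$, with $C$ absolute.
\end{lemma}

\begin{proof}
We claim that, for every $x\in X$,
\begin{equation}\label{eq:local}
 \int_{T^1B(x,\tau)}\Omega_{L,h}\dd m\le C\tau^2h^{1/16}.
\end{equation}
Integrating over $x\in M$ then proves the lemma, because a ball of radius $\tau$ in $X$ has area at least $\tau^2$.

We may assume that $|K|\le L^2$ on $B(x,2)$, since otherwise the integrand vanishes. Take two points at distance $2$ from $x$ in orthogonal directions, and let $y_1+2$ and $y_2+2$ be the distances from them. By \eqref{eq:upper}, the Hessians of the $y_i$ are bounded by $2L$ on $B(x,1/2)$. On $B(x,10\tau)$, the differential of $y=(y_1,y_2)$ is therefore within $O(h)$ of an isometry, and the velocity of the image of a geodesic varies by $O(h)$. Hence $z=y/\tau$ is a chart there. Extend $K/L^2$, read in this chart, to a function $k$ as in Lemma~\ref{lem:euclid}.

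For $v\in T^1B(x,\tau)$, let $z(v)$ and $\theta(v)\in S^1$ be its position and direction in the chart. The Liouville measure is comparable to $\tau^2\dd z\dd\theta$. For an admissible arc $\sigma$, the curves $\alpha_w(s)=z(\gamma_w(\tau s))$ have acceleration $O(h)$ and stay within $O(h)$ of $z(c_v(\tau s))$. Consequently $|\alpha_w'-\theta(v)|\le Ch$, and these curves lie in the $Ch$-neighborhood $T_v$ of the segment from $z(v)$ to $z(v)+\theta(v)$.

Apply Lemma~\ref{lem:euclid} with a fixed multiple of $h$. Since $(w,s)\mapsto\gamma_w(s)$ is injective and $j_w(s)\ge1$ for $s\ge0$,
\[
 \int_\sigma\int_0^1G(\theta(v),\alpha_w(s))\dd s\dd w\le C\tau\int_{T_v}G(\theta(v),\zeta)\dd\zeta.
\]
It follows that
\[
 \Omega_{L,h}(v)\le Ch^{1/8}+\frac Ch\int_{T_v}G(\theta(v),\zeta)\dd\zeta.
\]
For fixed $\theta$ and $\zeta$, the positions $z(v)$ with $\zeta\in T_v$ fill an area $O(h)$. Fubini's theorem and the Cauchy--Schwarz inequality now give \eqref{eq:local}.
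\end{proof}

\subsection{Wavefronts near a typical geodesic}
Call $v$ \emph{good} if it satisfies the conclusions of Lemma~\ref{lem:recurrence} and, for all large integers $N$,
\begin{equation}\label{eq:good}
 \int_0^N\Omega_{L_N,h}(\phi^sv)\dd s\le h^{1/32}
 \qquad\text{for every $h=2^{-i}\le e^{-\beta N/3}$.}
\end{equation}
For fixed $\beta,N,h$, this inequality fails on a set of measure at most $CNh^{1/32}$, by Lemma~\ref{lem:short} and the invariance of $m$. These bounds are summable in $(N,h)$, and $\beta$ ranges over a countable set. Thus almost every regular vector is good. After discarding a null set, the good vectors form a countable union of Borel sets, on each of which $\lambda$, $\rho$, and the thresholds for $N$ and $t$ are constant. Put $\eta=\beta/200$.

\begin{proposition}\label{prop:oscillation}
Let $v$ be good, let $t$ be sufficiently large in terms of the constants of $v$, and let $0<\delta\le e^{-\beta t}$. Let $\sigma$ be a compact wavefront arc of a source $p$, of length at most $\delta$. Suppose that its rays extend backward for time $t/2+1$ and that
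\[
 d(\gamma_w(s-t),c_v(s))\le\delta\qquad(w\in\sigma,\ t/2\le s\le t).
\]
Then
\[
 \iint_{\sigma\times\sigma}|u_p(w)-u_p(w')|\dd w\dd w'\le e^{-\eta t}\delta^2.
\]
\end{proposition}

\begin{proof}
Put $N=\lceil t\rceil$ and $L=L_N$, and choose a dyadic $h$ with $\delta<h^2/L\le4\delta$. Then $h\le e^{-\beta N/3}$ for large $t$. Shift time so that the rays cross $\sigma$ at time $t$, and write $j_w,u_w,K_w$ for the values along $\gamma_w$, with $j_w(t)=1$. By \eqref{eq:jacobi}, the Wronskian $W=j_wj_{w'}(u_w-u_{w'})$ satisfies
\[
 W'=-j_wj_{w'}(K_w-K_{w'}).
\]
Lemma~\ref{lem:recurrence} and \eqref{eq:upper} give $|W(t/2)|\le2Le^{-4\lambda t}$.

Let $\tau=h/L$. By \eqref{eq:good}, there is a translate of $\tau\Z$ whose points $s_i\in[0,N]$ satisfy $\tau\sum_i\Omega_{L,h}(\phi^{s_i}v)\le h^{1/32}$. On a step $[s_i,s_i+\tau]\subset[t/2,t]$, the function
\[
 \varphi=\frac{j_wj_{w'}}{2j_w(s_i)j_{w'}(s_i)}
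\]
satisfies $|\varphi|\le1$ and $|\varphi'|\le1/\tau$, because $0\le u_w\le2L$. Moreover, $j_w(s_i)\dd w$ is length on the wavefront arc at time $s_i$, and this arc is admissible for $\phi^{s_i}v$. Therefore
\[
 \iint|W(s_i+\tau)-W(s_i)|\dd w\dd w'\le CL^2\tau\delta^2\,\Omega_{L,h}(\phi^{s_i}v).
\]
The two incomplete steps contribute at most $CL^2\tau\delta^2$. Summing, we obtain
\[
 \iint|W(t)|\dd w\dd w'\le C\delta^2\big(Le^{-4\lambda t}+L^2h^{1/32}\big)\le e^{-\eta t}\delta^2
\]
for large $t$, since $1/96-1/500>1/200$.
\end{proof}

\section{Absolute continuity and ergodicity}\label{sec:ergodicity}

\subsection{Comparison of two sources}
In the next statement, nothing is assumed about the source $p$.

\begin{proposition}\label{prop:ac}
Let $x\in X$, and let $E\subset T^1_xX$ be a compact set of good vectors with positive length. Then $E^+=\{v^+:v\in E\}$ is not $p$-null for any source $p$.
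\end{proposition}

\begin{proof}
We may assume that $p\ne x$, that the constants of the vectors in $E$ are uniform, and that $E$ does not contain the direction toward $p$. Put $\delta(t)=e^{-2\beta t}$. All times below are large.

\emph{The angle between the two fields.} Let $\alpha$ be the angle between $V_x$ and $V_p$. Along a ray of $x$ we have $(\cos\alpha)'=u_p\sin^2\alpha$, that is,
\[
 \big(\tan(\alpha/2)\big)'=-u_p\tan(\alpha/2).
\]
The initial angle is bounded away from a straight angle for directions near $E$. By convexity and Lemma~\ref{lem:recurrence}(b),
\begin{equation}\label{eq:angle}
 \alpha\le e^{-\lambda t}\quad\text{on }B(c_v(t),\rho/2)\qquad(v\in E).
\end{equation}

Let $q\in\{x,p\}$ and $v\in E$. Let $\sigma$ be the wavefront arc of $q$ of length $40\delta(t)$ centered at $c_v(t)$. For a ray $\gamma$ of $q$, the convexity of $b_q$ shows that $d(\gamma(s),c_v(s))$ has derivative at least $-\alpha(c_v(s))$. Hence the rays through $\sigma$, followed backward for time $t/2$, stay within $20\delta(t)+te^{-\lambda t/2}\le40\delta(t)$ of $c_v$. So Proposition~\ref{prop:oscillation} applies to $\sigma$.

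The ball $B=B(c_v(t),10\delta(t))$ is swept out by these rays within time $\pm10\delta(t)$, with area element between $1/2$ and $2$. During this time $u_q$ changes by $O(L_{\lceil t\rceil}^2\delta(t))$, by \eqref{eq:jacobi} and \eqref{eq:upper}. Thus there is a constant $a_q$, depending on $B$, such that
\begin{equation}\label{eq:ball}
 \int_B|u_q-a_q|\le Ce^{-\eta t}\delta(t)^2.
\end{equation}

\emph{A family of sectors.} For an interval $I\subset T_x^1X$, let $I(t)$ be the corresponding arc of the circle of radius $t$ about $x$. Write $\ell_I(t)$ for its length and $\nu_{I,t}$ for normalized length on it.

Fix a large $T$. By the Lebesgue density theorem, there is a closed interval $I_0$ with $\ell_{I_0}(T)<\delta(T)$ in which the directions of $E$ have $\nu_{I_0,T}$-measure at least $3/4$. Let $t_0>T$ be the time at which $\ell_{I_0}(t_0)=\delta(t_0)$. Viewed on $I_0$, the measure $\nu_{I_0,t}$ has a time derivative of total variation at most
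\[
 \ell_{I_0}(t)^{-2}\iint_{I_0(t)^2}|u_x(w)-u_x(w')|\dd w\dd w'\le e^{-\eta t}\qquad(T\le t\le t_0).
\]
Here we used Proposition~\ref{prop:oscillation} with $\delta=\ell_{I_0}(t)$. If $T$ is large, the directions of $E$ therefore have $\nu_{I_0,t_0}$-measure at least $1/2$.

Put $\delta_k=\delta(t_k)$ and $t_{k+1}=t_k+\delta_k$, so that $t_k\to\infty$. We define families $\mathcal I_k$ of closed intervals that meet $E$ and satisfy $\delta_k\le\ell_I(t_k)\le2\delta_k$, together with masses $\mu(I)$. Start with $\mathcal I_0=\{I_0\}$ and $\mu(I_0)=1$. Divide each $I\in\mathcal I_k$ into intervals whose arcs at time $t_{k+1}$ have lengths in $[\delta_{k+1},2\delta_{k+1}]$, and distribute $\mu(I)$ in proportion to these lengths. Discard the intervals that miss $E$. The others form $\mathcal I_{k+1}$.

\emph{The estimate for one sector.} Let $I\in\mathcal I_k$, and let $Q$ be the sector between $I(t_k)$ and $I(t_{k+1})$. It has perimeter $O(\delta_k)$ and lies in $B(c_v(t_k),10\delta_k)$ for any $v\in E\cap I$. Put $\bar u=(\ell_I'/\ell_I)\circ b_x$, which is the mean of $u_x$ on each circular arc of $Q$. By \eqref{eq:ball}, $\int_Q|u_x-\bar u|\le Ce^{-\eta t_k}\delta_k^2$. The divergence theorem for $V_p-V_x$ and \eqref{eq:angle} give
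\[
 \Big|\int_Q(u_p-u_x)\Big|\le Ce^{-\lambda t_k}\delta_k\le Ce^{-\eta t_k}\delta_k^2.
\]
This controls $a_p-a_x$ in \eqref{eq:ball}, and so
\begin{equation}\label{eq:sector}
 \int_Q|u_q-\bar u|\le Ce^{-\eta t_k}\delta_k^2\qquad(q=x,p).
\end{equation}

Let $f=F\circ e_q$, where $F\in C(\partial X)$ and $|F|\le1$. Since $f$ is constant on the rays of $q$, it is a uniform limit on $Q$ of $C^1$ functions with the same property. We may thus apply the divergence theorem on $Q$ to $fV_q/(\ell_I\circ b_x)$, whose divergence is
\[
 \frac{f\,\big(u_q-\bar u\langle V_q,V_x\rangle\big)}{\ell_I\circ b_x}.
\]
The flux through the radial sides is $O(e^{-\lambda t_k})$. By \eqref{eq:angle} and \eqref{eq:sector},
\begin{equation}\label{eq:step}
 \big\|(e_q)_*\nu_{I,t_{k+1}}-(e_q)_*\nu_{I,t_k}\big\|\le Ce^{-\eta t_k}\delta_k
\end{equation}
in total variation, with $C$ independent of $T$.

\emph{Passage to the limit.} Define measures on $\partial X$ by
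\[
 \mu^q_k=\sum_{I\in\mathcal I_k}\mu(I)\,(e_q)_*\nu_{I,t_k}.
\]
By \eqref{eq:step}, $\mu^q_{k+1}=\mu^q_k-D^q_k+R^q_k$. Here $D^q_k\ge0$ is the contribution of the discarded intervals, $\sum_k\|D_k^q\|\le1$, and
\[
 \sum_k\|R^q_k\|\le C\sum_ke^{-\eta t_k}(t_{k+1}-t_k)\le\frac14
\]
if $T$ is large. Hence $\mu^q_k$ converges in total variation to a measure $\mu^q$. Each $D^x_k$ vanishes on $E^+$, so $\mu^x(E^+)\ge1/4$.

By angle comparison, $e_x(y)$ and $e_p(y)$ subtend an angle at most $\alpha(y)$ at $x$. Thus \eqref{eq:angle} shows that the two sequences have the same weak limit, and $\mu^p(E^+)\ge1/4$. On the other hand, the arcs $I(t_k)$ are transverse to $V_p$. So every $\mu^p_k$, and hence $\mu^p$, vanishes on $p$-null sets.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
For $f\in C_c(T^1M)$, let $f^+$ and $f^-$ be the forward and backward Birkhoff averages. They agree almost everywhere. Suppose that the flow on $\Reg$ is not ergodic. Then, for some $f$ and some $a\in\R$, both $\{f^+<a\}$ and $\{f^->a\}$ meet $\Reg$ in positive measure. By Fubini's theorem, there are points $x,x'\in X$ and compact sets $E\subset T^1_xX$ and $F\subset T^1_{x'}X$ of good vectors, of positive length, such that $f^+(v)<a$ on $E$ and $f^-(-v)>a$ on $F$. By Lemma~\ref{lem:recurrence}(c), $f^+<a<f^-$ on
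\[
 Z=\{w\in T^1X:w^+\in E^+,\ w^-\in F^+\}.
\]
Thus $Z$ has Liouville measure zero.

The vector at $y$ with forward endpoint $\xi$ has backward endpoint $e_\xi(y)$, which is continuous in $(\xi,y)$. Hence, for almost every $y\in X$, the compact set
\[
 \{\xi\in E^+:e_\xi(y)\in F^+\}
\]
is $y$-null. By Proposition~\ref{prop:ac} it is $x$-null. Fubini's theorem, for area and the visual measure at $x$, now gives a point $\xi\in E^+$ for which $e_\xi^{-1}(F^+)$ has zero area. This contradicts Proposition~\ref{prop:ac}, applied to $F$ and the source $\xi$.
\end{proof}

\section{Nonergodic surfaces}\label{sec:examples}
We build invariant sets by cutting and stacking \cite{Chacon}, adapting each stage to the previous ones as in \cite{AK}. The stacking is carried out by flat surfaces that permute small cells of geodesics. Systems of mirrors approximating a prescribed scattering law were constructed in \cite{Plakhov,ABS}; here only cone points of negative curvature are used.

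\subsection{Slits and beams}
A \emph{slit} is a segment in a flat surface, with one side designated as its front. To \emph{join} two disjoint slits of equal length, cut along both and glue front to front and back to back, respecting orientation. A geodesic that arrives at the front of one slit then leaves from the front of the other. This creates two cone points of angle $4\pi$.

To smooth such a point, fix a smooth convex function $g$ with $g(s)=s$ on $[0,1]$, $g''>0$ on $(1,2)$, and $g'=2$ on $[2,\infty)$. The metric $\mathrm ds^2+g(s)^2\mathrm d\vartheta^2$ is, for $s\ge2$, a cone of angle $4\pi$ with a disc removed. After rescaling, it replaces the disc of radius $\varrho$ about a cone point by a smooth \emph{cap} on which $-C\varrho^{-2}\le K\le0$.

Let $\Sigma$ be a closed geodesic of length $l\le1$ in a flat torus, with a chosen front side. Let $P(\Sigma)$ be the set of unit vectors on $\Sigma$ that point to this side. It has coordinates $(x,\theta)$, where $\theta$ is the angle with the normal. We give it the Euclidean distance and the measure $|\cdot|=\cos\theta\dd x\dd\theta$, which is preserved by passage along geodesics between such sections. Put $P^\circ(\Sigma)=\{|\sin\theta|<1/2\}$; this set has measure $l$. An open set $U\subset P(\Sigma)$ has \emph{complexity at most $H$} if, for all $t>0$, its points within distance $t$ of its complement have measure at most $Ht$.

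\begin{lemma}\label{lem:beams}
For small $\eps\le l$, one can attach flat tori of total area $O(\eps l)$ along slits in $\Sigma$, and find disjoint open subsets of $P^\circ(\Sigma)$, called \emph{beams}, with the following properties.
\begin{enumerate}
\item[(a)] The beams have diameter $O(\eps^2)$ and a common measure depending only on $\eps$. They cover $P^\circ(\Sigma)$ up to measure $O(\eps l)$. Every union of beams has complexity $O(\eps^{-9})$.
\item[(b)] Each beam has its own slit in one of the attached tori. Suppose that the slits of two beams $B,B'$ are joined, where $B'$ may belong to another curve treated with the same $\eps$. Then a geodesic arriving with velocity $-\omega$, $\omega\in B$, leaves after time at most one with a velocity $\omega'\in B'$. The map $\omega\mapsto\omega'$ is a measure-preserving diffeomorphism from $B$ to $B'$.
\item[(c)] The discs of radius $\eps^9$ about the endpoints of all these slits are disjoint. The geodesics in (b), including their straight approach and departure, avoid them.
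\end{enumerate}
\end{lemma}

\begin{proof}
In $\R^2/(10\Z)^2$, let $I$ be the horizontal slit of length $\eps^2$ centered at the origin, with its front upward. For the integers $i$ with $|i|(1+\eps)\eps^4\le1/2-\eps$, put
\[
 \sin\theta_i=i(1+\eps)\eps^4,\qquad n_i=(\sin\theta_i,\cos\theta_i).
\]
Let $J_i$ be the slit of length $\eps^4$ perpendicular to $n_i$, centered at $(\cos\theta_i)n_i$, with its front toward the origin. Consider the lines that cross $J_i$ at distance less than $(1-\eps)\eps^4/2$ from its center, at an angle less than $(1-\eps)\eps^2/2$ with $n_i$. They form a family of measure $(1-O(\eps))\eps^6$, independent of $i$. They meet the horizontal axis at distance at most $(1-\eps)\eps^2/2+O(\eps^4)$ from the origin. Hence they cross $I$, and they stay at distance greater than $\eps^6$ from the endpoints of $I$ and of $J_i$.

We claim that no half-line from $I$ meets the $\eps^6$-neighborhoods of two different slits $J_i,J_k$. In polar coordinates $(R,\theta)$, the neighborhood of $J_i$ satisfies
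\[
 |R-\cos\theta_i|\le\eps^4,\qquad|\theta-\theta_i|\le(1+O(\eps^2))\frac{\eps^4}{2\cos\theta_i}.
\]
Along the half-line, $|\mathrm d\theta/\mathrm dR|=O(\eps^2)$ for $R\ge1/2$. If it meets both neighborhoods, then
\[
 |\theta_i-\theta_k|\le(1+O(\eps^2))\frac{\eps^4}2\Big(\frac1{\cos\theta_i}+\frac1{\cos\theta_k}\Big).
\]
This gives $|\sin\theta_i-\sin\theta_k|\le(1+O(\eps^2))\eps^4$, so $i=k$.

Rescale this torus by $\eps^3$. Place as many slits of length $\eps^5$ as possible along $\Sigma$, separated by gaps of at least $\eps^6$, and join each to the slit $I$ of its own rescaled copy. The family of lines through $J_i$, followed back through $I$, defines a beam. By the claim, the beams are disjoint. Counting them gives the covering assertion in (a). There are $O(\eps^{-9})$ of them, and each is the image of a rectangle under a map with bounded derivative and bounded inverse derivative. This gives the complexity bound.

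The families at the slits $J_i$ are congruent and symmetric. Joining two of these slits therefore carries one family exactly onto the reverse of the other, which proves (b). The clearances found above give (c).
\end{proof}

\subsection{The inductive construction}
We treat two cases at once: case (R) for Theorem~\ref{thm:sharp} and case (S) for Theorem~\ref{thm:flat}. Put $N_1=16$ and
\[
 N_{j+1}=2^{N_j}\ \text{ in case (R)},\qquad N_{j+1}=N_j^{100}\ \text{ in case (S)}.
\]
Let $q_j=N_{j+1}/N_j$ and $Y_j=N_j/j^2$, and consider the flat torus
\[
 T_j=(\R/N_j^{-1}\Z)\times(\R/2Y_j\Z),
\]
of area $2/j^2$. Its circle $\Sigma'_j=\{y=0\}$ has its front upward, and its circle $\Sigma_j=\{y=Y_j\}$ has its front downward.

We construct smooth closed surfaces $S_j$ with $K\le0$, in which $T_j$ has been modified only near $\Sigma_j'$. For $\omega\in P(\Sigma_j)$, follow its geodesic in $S_j$ to the first return to $\Sigma_j$, and let $\iota_j\omega$ be the opposite of the final velocity. We also construct open sets $A_j^0,A_j^1$ on which this return is defined. The segments starting in $A_j^c$ are called \emph{$j$-passages of color $c$}. They will satisfy the following conditions, for numbers $H_j\ge1$.
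\begin{enumerate}
\item The four sets $A^c_j$ and $\iota_jA_j^c$ are disjoint subsets of $P^\circ(\Sigma_j)$ of complexity at most $H_j$, and $\|D\iota_j\|\le H_j$ on them.
\item A $j$-passage comes within distance one of $\Sigma_j$ only along its straight initial and final pieces.
\item $a_j^c:=N_j|A_j^c|$ satisfies $a_1^c/2\le a_j^c\le1/8$.
\end{enumerate}

To obtain $S_1$, join two disjoint slits in $\Sigma_1'$ and insert two small caps. A vertical geodesic from $\Sigma_1$ that hits the first slit outside the caps returns vertically through the second. In case (S), let $A^0_1,A^1_1$ be small discs about two such vectors. In case (R), start from one of these geodesics that is tangent to a cap, and move it slightly so that it enters $\{K<0\}$. By continuity it returns almost vertically. Take small discs about two vectors of this kind. Conditions (1)--(3) hold for some $H_1$.

Suppose that level $j$ is given, and write $q=q_j$. Put
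\begin{equation}\label{eq:eps}
 \eps=\eps_j=c_0\,2^{-j}(H_jN_{j+1})^{-2},
\end{equation}
where the small constant $c_0>0$ is fixed below. Apply Lemma~\ref{lem:beams} with this $\eps$ to $\Sigma_j$ and to $\Sigma'_{j+1}$.

For each color, cut $A^c_j$ along lines $x=\mathrm{const}$ into $q$ open pieces $U_1,\dots,U_q$ of equal measure. The sets $U_i$ and $\iota_jU_i$ have complexity $O(H_j)$. By Lemma~\ref{lem:beams}(a), the beams contained in any one of them cover it up to measure $O(\Delta)$, where
\[
 \Delta=\eps/N_j+H_j\eps^2.
\]
For $1\le i<q$, pair as many beams in $\iota_jU_i$ as possible with beams in $U_{i+1}$. Since all beams have the same measure, the unpaired part of each set has measure $O(\Delta)$. Pair the beams in $U_1$ and in $\iota_jU_q$ with distinct beams of $\Sigma'_{j+1}$. There are enough of these for both colors, by (3). Join the slits of each pair and insert caps of radius $\eps^9$ at all new cone points. This defines $S_{j+1}$.

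A $(j+1)$-passage of color $c$ descends from $\Sigma_{j+1}$ to $\Sigma'_{j+1}$ and is sent through a paired beam into $U_1$. It then runs through $q$ successive $j$-passages starting in $U_1,\dots,U_q$, connected by paired beams. Finally, it is sent from $\iota_jU_q$ to $\Sigma'_{j+1}$ and ascends to $\Sigma_{j+1}$. By (2) and Lemma~\ref{lem:beams}(c), it avoids all new caps, so it is a geodesic of $S_{j+1}$. Let $A_{j+1}^c$ be the set of initial vectors of these passages. The four sets in (1) are open and disjoint, because they use different beams of $\Sigma'_{j+1}$. Condition (2) is clear.

Each of the $q+1$ connections loses measure $O(\Delta)$ from $|U_1|=|A_j^c|/q$. By \eqref{eq:eps},
\[
 0\le a_j^c-a_{j+1}^c\le CN_{j+1}q\Delta\le Cc_02^{-j},
\]
with $C$ absolute. A sufficiently small $c_0$ therefore gives (3) at all levels.

It remains to estimate $H_{j+1}$. The supremum $\ell_j$ of the lengths of the $j$-passages satisfies $\ell_{j+1}\le q(\ell_j+2)+4Y_{j+1}$. Dividing by $N_{j+1}$ and summing gives $\ell_j\le CN_j$. A passage meets no caps other than the first two, and in case (S) it meets none. It crosses the circles at angles bounded away from zero. By the Jacobi equation, the maps between its crossings, in either direction, have derivative at most
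\[
 \Lambda_j=e^{CN_j}\ \text{ in case (R)},\qquad\Lambda_j=CN_j\ \text{ in case (S)}.
\]

Membership in $A^c_{j+1}$ means that, at each of $2q+2$ crossings, the velocity or its opposite lies in a prescribed union of beams. Suppose that for $\omega\in A^c_{j+1}$ all these vectors are at distance greater than $\Lambda_{j+1}t$ from the complements of those unions. By continuation along segments from $\omega$, the $t$-ball about $\omega$ then lies in $A^c_{j+1}$. The maps to the crossings are injective and preserve measure. So Lemma~\ref{lem:beams}(a) bounds the complexity of $A^c_{j+1}$ by $Cq\eps^{-9}\Lambda_{j+1}$, and the same argument applies to $\iota_{j+1}A^c_{j+1}$. We may thus take
\begin{equation}\label{eq:H}
 H_{j+1}=\Lambda_{j+1}\eps_j^{-10}.
\end{equation}
This completes the induction.

\subsection{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:flat}}
\begin{proof}
The surface $S_j$ is later changed only near $\Sigma_j$. The construction therefore defines a smooth, connected, oriented surface $M$ with $K\le0$ and $K\not\equiv0$. Its area is at most $C\sum_j(j^{-2}+\eps_j)<\infty$. Choose $o$ on $\Sigma'_1$. A path from $o$ to anything added at step $j$ or later must cross $T_j$ from $\Sigma_j'$ to $\Sigma_j$, up to the size of the caps. Thus $M$ is complete, and on the caps added at step $j$,
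\begin{equation}\label{eq:caps}
 r\ge\frac{N_j}{2j^2},\qquad|K|\le C\eps_j^{-18}.
\end{equation}
Outside the caps, $K=0$.

Put $m_j=\log(1/\eps_j)$. By \eqref{eq:eps} and \eqref{eq:H},
\[
 m_{j+1}\le20m_j+2\log\Lambda_{j+1}+3\log N_{j+2}+C.
\]
In case (R) this gives $m_j\le CN_j$, so \eqref{eq:caps} yields $\log|K|\le Cj^2r$. Since $N_j$ is at least a tower of twos of height $j$, we have $Cj^2\le\log_kr$ for every fixed $k$ and all large $j$. In case (S), $\log N_{j+1}=100\log N_j$, and the recursion gives $m_j\le C\log N_j$. Then \eqref{eq:caps} yields $|K|\le C(1+r)^C$.

Let $Z^c_j\subset A^c_1$ be the set of initial vectors of the $1$-passages that occur in a $j$-passage of color $c$. These sets decrease with $j$. Each $j$-passage contains $N_j/N_1$ such vectors, and each of them determines the passage. Hence $|Z^c_j|=a^c_j/N_1$, and $Z^c=\bigcap_jZ_j^c$ has positive measure by (3). Since $Z^c$ lies in a cross-section, its flow saturation $\mathcal Z^c\subset T^1M$ has positive Liouville measure.

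For $\omega\in Z^c$, the passages containing $\omega$ are nested geodesic segments of $M$. Their endpoints tend to infinity, so they exhaust the geodesic of $\omega$. In case (S), this geodesic avoids every cap. Thus $\mathcal Z^0\subset\Sing$, which proves Theorem~\ref{thm:flat}.

In case (R), both $\mathcal Z^0$ and $\mathcal Z^1$ lie in $\Reg$. If they met, then for large $j$ a $j$-passage of color $0$ and one of color $1$ would share an interior tangent vector. Both are geodesic segments of $S_j$ between consecutive crossings of $\Sigma_j$, so they would coincide. This contradicts $A_j^0\cap A_j^1=\varnothing$. Hence $\Reg$ contains two disjoint invariant sets of positive measure, which proves Theorem~\ref{thm:sharp}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABS} O. Angel, K. Burdzy, and S. Sheffield, \emph{Deterministic approximations of random reflectors}, Trans. Amer. Math. Soc. \textbf{365} (2013), 6367--6383.
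\bibitem{Anosov} D. V. Anosov, \emph{Geodesic flows on closed Riemannian manifolds of negative curvature}, Trudy Mat. Inst. Steklov. \textbf{90} (1967).
\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.
\bibitem{Ballmann} W. Ballmann, \emph{Lectures on Spaces of Nonpositive Curvature}, with an appendix by M. Brin, DMV Seminar 25, Birkh\"auser, 1995.
\bibitem{BB} W. Ballmann and M. Brin, \emph{On the ergodicity of geodesic flows}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 311--315.
\bibitem{Burns} K. Burns, \emph{Hyperbolic behaviour of geodesic flows on manifolds with no focal points}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 1--12.
\bibitem{BK} K. Burns and A. Katok, \emph{Manifolds with non-positive curvature}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 307--317.
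\bibitem{BMW} K. Burns, H. Masur, and A. Wilkinson, \emph{The Weil--Petersson geodesic flow is ergodic}, Ann. of Math. \textbf{175} (2012), 835--908.
\bibitem{Chacon} R. V. Chacon, \emph{Weakly mixing transformations which are not strongly mixing}, Proc. Amer. Math. Soc. \textbf{22} (1969), 559--562.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988), 110--125.
\bibitem{HWY} Y. M. He, F. Wang, and F. Yang, \emph{Liouville ergodicity for geodesic flows on complete noncompact surfaces of nonpositive curvature}, arXiv:2612.22143.
\bibitem{Hopf} E. Hopf, \emph{Statistik der geod\"atischen Linien in Mannigfaltigkeiten negativer Kr\"ummung}, Ber. Verh. S\"achs. Akad. Wiss. Leipzig \textbf{91} (1939), 261--304.
\bibitem{LL} F. Liu and X. Liu, \emph{Measures of maximal entropy for geodesic flows on noncompact manifolds of nonpositive curvature}, arXiv:2610.37439.
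\bibitem{Pesin} Ya. B. Pesin, \emph{Geodesic flows on closed Riemannian manifolds without focal points}, Math. USSR-Izv. \textbf{11} (1977), 1195--1228.
\bibitem{Plakhov} A. Plakhov, \emph{Billiard scattering on rough sets: two-dimensional case}, SIAM J. Math. Anal. \textbf{40} (2009), 2155--2178.
\bibitem{PW} M. Pollicott and H. Weiss, \emph{Ergodicity of the geodesic flow on non-complete negatively curved surfaces}, Asian J. Math. \textbf{13} (2009), 405--419.
\bibitem{Quas} A. Quas, \emph{Non-ergodicity for $C^1$ expanding maps and $g$-measures}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 531--543.
\bibitem{RY} C. Robinson and L.-S. Young, \emph{Nonabsolutely continuous foliations for an Anosov diffeomorphism}, Invent. Math. \textbf{61} (1980), 159--176.
\bibitem{RHW} F. Rodriguez Hertz, J. Rodriguez Hertz, and W. Wu, \emph{Ergodicity of the geodesic flow on nonpositively curved surfaces}, arXiv:2610.27697.
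\end{thebibliography}
\end{document}
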